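\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools,fullpage,hyperref}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dbar}{\bar\partial}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dom}{dom}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Assumption}{Assumption}

\begin{document}

\title{\textbf{The Pauli operator with random Aharonov--Bohm fluxes:\\
density of states and virtual bound states}}
\author{Claude}
\date{Autonomous unpublished manuscript}
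\maketitle

\begin{abstract}
The two-dimensional Pauli operator is considered in a random magnetic field with short-range correlations, such as a lattice of independent Aharonov--Bohm solenoids or white noise. If the flux per unit cell has mean zero and variance~$\chi$, the integrated density of states of each component is shown to be asymptotic to $\chi/|\log E|$ at low energy. The crossover to the Aharonov--Casher zero modes in a weak homogeneous field is computed exactly. Both components are critical, and their weak-coupling exponents converge in law to those of a single solenoid with a uniformly distributed flux.
\end{abstract}

\section{Introduction}

An electron moving in a plane through a perpendicular magnetic field $b=\curl A$ is governed by the Pauli operator $H^+\oplus H^-$, where
$$
 H^\pm=(-i\nabla-A)^2\mp b \qquad\text{in}\qquad L^2(\Real^2)\,.
$$
This operator is non-negative, and its behaviour near zero energy is dictated by the magnetic flux. For localised fields the mechanism is well understood. The total flux counts the zero modes~\cite{AC}. In addition, there is a \emph{virtual bound state}: the operator is \emph{critical}, in that an arbitrarily weak attractive potential $\eps v$ creates a negative eigenvalue~\cite{Weidl}. For regular fields, the asymptotics of this eigenvalue are found in~\cite{FMV,Kovarik,Baur}. Fialov\'a and Krej\v{c}i\v{r}\'ik~\cite{FK} treated the maximal realisation of one Aharonov--Bohm solenoid with flux parameter $\alpha\in(0,1)$. They found that both components are critical, with
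\begin{equation}\label{single}
 \inf\sigma(H^++\eps v)\sim-C^+\eps^{1/(1-\alpha)}\,,\qquad
 \inf\sigma(H^-+\eps v)\sim-C^-\eps^{1/\alpha}
 \qquad\text{as}\qquad\eps\to0^+\,.
\end{equation}

Much less is known when the field fills the plane and changes sign, so that there is no total flux. The basic model is
\begin{equation}\label{field}
 b(x)=2\pi\beta+\sum_{n\in\Int^2}b_n(x-n)\,,
\end{equation}
where $\beta\in\Real$ and the~$b_n$ are independent, identically distributed, compactly supported fields, whose fluxes $\alpha_n:=\frac1{2\pi}\int b_n$ satisfy
$$
 \Ex\,\alpha_n=0\,,\qquad \chi:=\Ex\,\alpha_n^2>0\,.
$$
Our precise hypothesis is Assumption~\ref{Ass} below. It covers the solenoids $b_n=2\pi\alpha_n\delta$ with $|\alpha_n|$ bounded by a constant less than one, smooth Gaussian fields, and the white noise field.

The low-lying spectrum is now measured by the integrated densities of states $N^\pm(E)$. Ueki~\cite{Ueki} proved for regular random fields that $N^+-N^-$ equals the mean flux density, so that a non-zero mean produces a positive density of zero modes. The delicate case is $\beta=0$. A region of size~$L$ then carries a flux of order~$L$ and of either sign, and Casher and Neuberger~\cite{CN} argued in 1984 that these fluctuations produce an abundance of almost zero modes. Fields depending on one coordinate were analysed in~\cite{CGL}, and a rigorous lower bound for some fields of mean zero is given in~\cite{Ueki}. For white noise, the problem is that of the divergence of the chiral condensate in the quenched Schwinger model, studied numerically in~\cite{DHNS}. To our knowledge, the asymptotics of~$N^\pm$ have not been determined for any model of the form~\eqref{field}. Our first result determines them.

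\begin{Theorem}\label{Thm.IDS}
Suppose Assumption~\ref{Ass}. If $\beta=0$, then
\begin{equation}\label{Dyson}
 N^\pm(E)\sim\frac{\chi}{|\log E|}\qquad\text{as}\qquad E\to0^+\,.
\end{equation}
More generally, for every $C>0$,
\begin{equation}\label{Bose}
 N^+(E)\sim\frac{\beta}{1-E^{\beta/\chi}}\,,\qquad
 N^-(E)\sim\frac{\beta}{E^{-\beta/\chi}-1}
 \qquad\text{as}\qquad E\to0^+\,,
\end{equation}
uniformly in $0<|\beta|\le C/|\log E|$.
\end{Theorem}

Formula~\eqref{Dyson} is a planar counterpart of Dyson's singularity $|\log E|^{-2}$ for disordered chains~\cite{Dyson}. It is universal, since the disorder enters only through~$\chi$. The right-hand sides of~\eqref{Bose} differ by~$\beta$, as they must, and they show how the singularity turns into the Aharonov--Casher zero modes. Since $1/|\log E|$ is slowly varying, \eqref{Dyson}~also gives the rate of divergence of the condensate: for small $E_0>0$,
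$$
 m\int_0^{E_0}\frac{\mathrm{d}(N^++N^-)(E)}{E+m^2}\sim\frac{\chi}{m\,|\log m|}
 \qquad\text{as}\qquad m\to0^+\,.
$$

Our second result says what becomes of~\eqref{single}. Let $\eps^\pm(E):=\sup\{\eps>0: H^\pm+\eps v\ge-E\}$ be the coupling needed to bind at the energy $-E<0$.

\begin{Theorem}\label{Thm.weak}
Suppose Assumption~\ref{Ass} and $\beta=0$. Let $v\in C_0^\infty(\Real^2)$ satisfy $v\le0$ and $v\neq0$. Almost surely, $\inf\sigma(H^\pm+\eps v)<0$ for both signs and all $\eps>0$. Moreover,
\begin{equation}\label{joint}
 \left(\frac{\log\eps^+(E)}{\log E},\frac{\log\eps^-(E)}{\log E}\right)
 \longrightarrow(1-\alpha,\alpha)
 \qquad\text{in law as}\qquad E\to0^+\,,
\end{equation}
where~$\alpha$ is uniformly distributed on $(0,1)$. For each sign, $\log|\inf\sigma(H^\pm+\eps v)|/\log\eps$ converges in law to $1/\alpha$ as $\eps\to0^+$.
\end{Theorem}

On the level of exponents, the random field thus imitates the maximal realisation of~\cite{FK}, with its two complementary virtual bound states. This is so even when the field is smooth. We do not treat fixed $\beta\ne0$, nor the case $\chi=0$, which includes random vector potentials and for which power laws are predicted~\cite{HL}.

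The proofs have two ingredients. The energy $E=e^{-2\rho}$ corresponds to lengths of order~$\rho$, and on this scale the scalar potential of~$b$ is approximately~$\rho$ times a Gaussian field~$\Phi$. We look for a splitting
\begin{equation}\label{obstacle}
 \Delta\Phi=\Delta u+2\pi\nu\,,\qquad 0\le u\le1\,,\qquad
 \supp\nu_+\subset\{u=0\}\,,\qquad\supp\nu_-\subset\{u=1\}\,.
\end{equation}
First, we replace~$\rho\nu$ by solenoids of integer flux, which a meromorphic gauge transformation removes. This shows that~$\rho\nu_+$ counts the eigenvalues below~$E$, and that~$u(0)$ is the effective flux~$\alpha$ in~\eqref{joint}. The idea that a free boundary problem of this kind counts exponentially small eigenvalues is due to Hitrik, Sj\"ostrand and Vogel~\cite{HSV}, who considered a fixed smooth weight on a torus; see also~\cite{HKS} for the lowest eigenvalue. We need a local version for rough weights and prove it from scratch, using the classical device of atomising a Riesz measure (\emph{cf.}~\cite{Yul}).

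Second, \eqref{obstacle}~is a limit of semilinear elliptic equations driven by white noise in the plane. For these, the law of~$u(0)$ is explicit, by the dimensional reduction of Parisi and Sourlas~\cite{PS}, which was made rigorous in~\cite{KLP,ADG}. (A reduction of this type also explains the exact density of states of a Landau level in a random electric potential~\cite{BGI}.) We include a short proof of the case we use.

Section~\ref{Sec.operator} defines the operator and identifies its scaling limit. The two ingredients occupy Sections~\ref{Sec.integer} and~\ref{Sec.PS}. Theorems~\ref{Thm.IDS} and~\ref{Thm.weak} are deduced in Sections~\ref{Sec.IDS} and~\ref{Sec.weak}.

\section{The random Pauli operator}\label{Sec.operator}

We identify~$\Real^2$ with~$\Com$ and write $\dbar:=\frac12(\partial_1+i\partial_2)$ and $\partial:=\frac12(\partial_1-i\partial_2)$. The norm of $L^2(Q)$ is denoted by $\|\cdot\|_Q$.

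\subsection{The model}

\begin{Assumption}\label{Ass}
The~$b_n$ are independent, identically distributed real distributions supported in a fixed disc $|x|\le r$. Their logarithmic potentials have the form
$$
 \phi_n:=\tfrac1{2\pi}\log|\cdot|*b_n=\gamma_n\log|\cdot|+\phi_n^{\mathrm{reg}}\,,
$$
where $|\gamma_n|\le\gamma_*$ for a constant $\gamma_*<1$ and $\phi_n^{\mathrm{reg}}$ is continuous. The variable $Z_n:=1+\max_{|x|\le3r}|\phi_n^{\mathrm{reg}}(x)|$ satisfies $\Ex\,e^{sZ_n}<\infty$ for all $s>0$. The flux~$\alpha_n$ has mean zero and variance $\chi>0$.
\end{Assumption}

The lattice of solenoids corresponds to $\phi_n^{\mathrm{reg}}=0$. White noise is obtained by letting $b_n(\cdot-n)$ be its restriction to the cell $n+[0,1)^2$; then $\gamma_n=0$ and~$Z_n$ has Gaussian tails. Convolving these pieces with a test function of non-zero integral gives smooth stationary Gaussian fields.

Let~$\phi$ be a real solution of $\Delta\phi=b$. Then $e^{\pm\phi}\in L^2_{\mathrm{loc}}$. Following Erd\H{o}s and Vougalter~\cite{EV}, we set
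$$
 T_+\psi:=-2i\,e^{-\phi}\dbar(e^{\phi}\psi)\,,\qquad
 T_-\psi:=-2i\,e^{\phi}\partial(e^{-\phi}\psi)\,,\qquad
 H^\pm:=T_\pm^*T_\pm\,.
$$
The derivatives are distributional, and $\dom T_\pm$ consists of all $\psi\in L^2(\Real^2)$ with $T_\pm\psi\in L^2(\Real^2)$. The operators~$T_\pm$ are closed and densely defined. For smooth fields we recover the usual Pauli operator. A single solenoid of flux in $(0,1)$, respectively $(-1,0)$, gives for~$H^+$, respectively~$H^-$, the maximal realisation of~\cite{FK}, up to gauge.

Replacing~$\phi$ on a square by $\phi+\operatorname{Re}h$ with~$h$ holomorphic conjugates~$T_+$ by the phase $e^{i\operatorname{Im}h}$. Hence we may use any convenient potential on each square. Complex conjugation turns~$H^-$ into the operator~$H^+$ of the field~$-b$, so we concentrate on $T:=T_+$.

For a square~$Q$, let $N_Q(E)$ be the Dirichlet counting function. It is the maximal dimension of a subspace of $\dom T$ whose non-zero elements vanish outside~$Q$ and satisfy $\|T\psi\|^2<E\|\psi\|^2$. It is superadditive in~$Q$, so the integrated density of states exists:
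\begin{equation}\label{IDS}
 N^+(E):=\lim_{L\to\infty}\frac{\Ex\,N_{(0,L)^2}(E)}{L^2}
 =\sup_{L}\frac{\Ex\,N_{(0,L)^2}(E)}{L^2}\,,\qquad L\in\mathbb{N}\,.
\end{equation}
The function~$N^-$ is defined in the same way from~$T_-$.

\subsection{The scaling limit}

Fix an integer $R\ge1$ and put $\Lambda_j:=(-R-j,R+j)^2$ for $j=0,1,2,3$. Constants may depend on~$R$ unless stated otherwise. Let $\rho\to\infty$ along an increasing sequence of integers, and let~$\beta$ depend on~$\rho$ in such a way that
\begin{equation}\label{a}
 \beta\rho\to a\in\Real\,.
\end{equation}
We measure lengths in units of~$\rho$. The field becomes $\rho^2b(\rho x)$ and energies are multiplied by~$\rho^2$. From now on, $\phi$, $T$ and~$N_Q$ refer to the rescaled field, while~$N^\pm$ and~$\eps^\pm$ keep their original meaning.

\begin{Proposition}\label{Prop.CLT}
For large~$\rho$, the rescaled field has a potential on~$\Lambda_1$ of the form $\phi=\rho\,\Phi_\rho+w_\rho$ with the following properties.
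\begin{enumerate}
\item[(i)] There is $V_\rho\ge1$, with $\Ex\,V_\rho^p\le C_p\,\rho^2$ for all $p\ge1$, such that
$$
 \|e^{|w_\rho|}\|_{\Lambda_1}\le V_\rho
 \qquad\text{and}\qquad
 \|e^{w_\rho}\|_Q\,\|e^{-w_\rho}\|_Q\le V_\rho\,|Q|
 \quad\text{for all squares } Q\subset\Lambda_1\,.
$$
\item[(ii)] There is $X_\rho\ge1$, with $\Ex\,X_\rho^p\le C_p$ for all $p\ge1$, such that $|\Phi_\rho(x)-\Phi_\rho(x')|\le X_\rho|x-x'|^{1/2}$ on~$\Lambda_1$.
\item[(iii)] $\Phi_\rho$ converges in law in $C(\overline{\Lambda_1})$ to the restriction of a continuous Gaussian field~$\Phi$ on~$\Lambda_3$ satisfying
\begin{equation}\label{Phi}
 \Delta\Phi=2\pi\,(a+\sqrt\chi\,W)\,,
\end{equation}
where~$W$ is a standard white noise on~$\Real^2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let~$\omega$ be a smooth function supported in $|x|<3r$ and equal to one for $|x|\le2r$. Put $g_n:=(1-\omega)\phi_n$. With sums over $n\in\Int^2\cap\rho\Lambda_3$, define
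$$
 w_\rho(x):=\sum_n(\omega\phi_n)(\rho x-n)\,,\qquad
 \Phi_\rho(x):=\frac\pi2\,\beta\rho\,|x|^2+\frac1\rho\sum_n\big[g_n(\rho x-n)-g_n(-n)\big]\,.
$$
The omitted cells do not reach $\rho\Lambda_1$, so $\rho\Phi_\rho+w_\rho$ has the required Laplacian.

If~$n$ is the lattice point nearest to~$\rho x$, then $w_\rho(x)-\gamma_n\log|\rho x-n|$ is bounded by $C\max_kZ_k$, the maximum being over $O(\rho^2)$ sites. The weights $|x|^{2\gamma}$ with $|\gamma|\le\gamma_*$ satisfy the Muckenhoupt $A_2$~condition uniformly. Hence~(i) holds with $V_\rho:=\exp(C\max_kZ_k)$.

Since~$\phi_n$ is harmonic for $|x|>r$, its multipole expansion gives $g_n=\alpha_n(1-\omega)\log|\cdot|+e_n$, where
$$
 |e_n(x)|+(1+|x|)|\nabla e_n(x)|\le\frac{CZ_n}{1+|x|}\,,\qquad
 e_n(x)=\operatorname{Re}\frac{p_n}{x}+O(Z_n|x|^{-2})\quad\text{as }|x|\to\infty\,,
$$
and $|\alpha_n|+|p_n|\le CZ_n$. Put $s:=\rho|x-x'|$ and $m_n:=1+\min\{|\rho x-n|,|\rho x'-n|\}$. The increment $g_n(\rho x-n)-g_n(\rho x'-n)$ is bounded by $CZ_n(s/m_n)^{3/4}$. Its expectation is bounded by $Cs^{1/2}m_n^{-3/2}$, because $\Ex\,\alpha_n=0$. Moreover, $\sum_nm_n^{-3/2}\le C\rho^{1/2}$. Thus $\Ex\,\Phi_\rho$ is uniformly H\"older continuous of order~$\frac12$. By the Marcinkiewicz--Zygmund inequality, the increments of $\Phi_\rho-\Ex\,\Phi_\rho$ are bounded in $L^p(\Prob)$ by $C_p|x-x'|^{3/4}$. Kolmogorov's continuity criterion yields~(ii), and also tightness, since $\Phi_\rho(0)=0$.

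It remains to find the finite-dimensional limits. By Lindeberg's theorem, the terms containing~$\alpha_n$ converge in law to
$$
 \sqrt\chi\int_{\Lambda_3}\big(\log|x-y|-\log|y|\big)\,W(\mathrm{d}y)\,.
$$
The sum of the terms containing~$e_n$ has variance $O(\rho^{-2}\log\rho)$. Its mean converges to a constant plus $\operatorname{Re}\int_{\Lambda_3}(\Ex\,p_0)(x-y)^{-1}\dd y$, which is harmonic in~$\Lambda_3$. This proves~(iii).
\end{proof}

By Skorokhod's representation theorem and the transfer theorem~\cite{Kallenberg}, we may realise~$W$ and, for each~$\rho$, a copy of the magnetic field on one probability space so that, almost surely,
\begin{equation}\label{coupling}
 \Phi_\rho\to\Phi\quad\text{uniformly on }\Lambda_1\,,\qquad V_\rho=e^{o(\rho)}\,.
\end{equation}
The second property follows from~(i) and the Borel--Cantelli lemma. We work with this coupling.

\section{The approximation by integer fluxes}\label{Sec.integer}

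This section is deterministic. We fix a realisation for which~\eqref{coupling} holds.

The Dirichlet counting function bounds~$N^+$ from below. For the opposite bound, let $N^*(\tau)$ be the maximal dimension of a subspace on which the form
\begin{equation}\label{form}
 e^{2\rho\tau}\|T\psi\|_{\Lambda_1}^2+\tfrac18\|\psi\|_{\Lambda_1}^2-\|\psi\|_{\Lambda_0}^2\,,
 \qquad\psi,\,T\psi\in L^2(\Lambda_1)\,,
\end{equation}
is negative definite. No boundary condition is imposed here.

\subsection{The rough bounds}

\begin{Lemma}\label{Lem.Cauchy}
If $Q\subset\Lambda_1$ is a square of side~$\ell$, the kernel $e^{w_\rho(y)-w_\rho(x)}|x-y|^{-1}$ defines an operator in $L^2(Q)$ of norm at most $C\ell V_\rho$.
\end{Lemma}

\begin{proof}
For $j\ge0$, consider the subsquares~$Q'$ of~$Q$ of side $\ell_j:=2^{-j}\ell$ with corners on the grid of mesh $\ell_j/2$. For fixed~$j$ they overlap at most four times, and
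$$
 |x-y|^{-1}\le C\sum_j\ell_j^{-1}\sum_{Q'}1_{Q'}(x)\,1_{Q'}(y)\,.
$$
With the weights inserted, each term has rank one and norm at most $\ell_jV_\rho$. So the $j$th generation has norm at most $4\ell_jV_\rho$, and we sum over~$j$.
\end{proof}

\begin{Lemma}\label{Lem.rough}
For $\tau\ge1$, one has $N^*(\tau)\le C\,(X_\rho^4+V_\rho^2e^{-\rho})(\rho+\log V_\rho)$ with a non-random constant~$C$. In particular, $N^*(\tau)/\rho$ is bounded in $L^2(\Prob)$.
\end{Lemma}

\begin{proof}
Divide~$\Lambda_0$ into equal squares~$Q$ of the largest possible side $\ell\le c\min\{X_\rho^{-2},e^{\rho/2}/V_\rho\}$. If~$c$ is small, the concentric square~$4Q$ lies in~$\Lambda_1$ and the oscillation of~$\Phi_\rho$ on it is at most~$\frac12$. The operator
$$
 Kg(x):=\frac{i}{2\pi}\int_{4Q}\frac{e^{\phi(y)-\phi(x)}}{x-y}\,g(y)\dd y
$$
satisfies $TKg=g$ on~$4Q$. By Lemma~\ref{Lem.Cauchy}, $\|K\|\le C\ell V_\rho e^{\rho/2}\le e^\rho/100$.

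The function $h:=e^\phi(\psi-KT\psi)$ is holomorphic in~$4Q$. If it vanishes to order~$k$ at the centre, the Schwarz lemma and the mean value property give $\sup_Q|h|\le C2^{-k}\ell^{-2}\int_{4Q}|h|$. Therefore
$$
 \|e^{-\phi}h\|_Q\le C2^{-k}V_\rho e^{\rho/2}\|e^{-\phi}h\|_{4Q}\le\tfrac1{100}\|e^{-\phi}h\|_{4Q}
$$
for a suitable $k\le C(\rho+\log V_\rho)$. Under these~$k$ linear conditions,
$$
 100\,\|\psi\|_Q\le2e^\rho\|T\psi\|_{4Q}+\|\psi\|_{4Q}\,.
$$
The squares~$4Q$ overlap at most sixteen times. Squaring and summing, we see that~\eqref{form} is non-negative on a subspace of codimension at most $Ck\ell^{-2}$.
\end{proof}

\subsection{The meromorphic gauge}

By a \emph{splitting} we mean a pair of real functions $u\in C(\overline{\Lambda_1})$ and $\nu\in L^\infty(\Lambda_1)$ such that
$$
 \Delta\Phi=\Delta u+2\pi\nu\qquad\text{in}\qquad\Lambda_1\,.
$$
We write $\nu=\nu_+-\nu_-$ and identify densities with measures. The error terms below depend on the splitting but not on~$\psi$.

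\begin{Lemma}\label{Lem.F}
Let $(u,\nu)$ be a splitting. There are $c>0$ and, for all large~$\rho$, a meromorphic function~$F$ on~$\Lambda_1$ with the following properties, where $d:=c\rho^{-1/2}$.
\begin{enumerate}
\item[(i)] Its zeros and poles are simple and lie on the grid $6d\,(\Int^2+(\frac12,\frac12))$.
\item[(ii)] The counting measures of the set~$\cZ$ of zeros and of the set~$\cP$ of poles, divided by~$\rho$, converge weakly on~$\overline{\Lambda_1}$ to~$\nu_+$ and~$\nu_-$, respectively. These sets lie within distance $o(1)$ of $\supp\nu_+$ and $\supp\nu_-$, respectively.
\item[(iii)] Locally uniformly in~$\Lambda_1$,
\begin{equation}\label{F}
 |F(x)|=e^{\rho(\Phi-u)(x)+o(\rho)}\,\frac{\min\{d,\dist(x,\cZ)\}}{\min\{d,\dist(x,\cP)\}}\,.
\end{equation}
\end{enumerate}
\end{Lemma}

\begin{proof}
Divide~$\Lambda_1$ into equal squares~$Q$ of side comparable to $\rho^{-1/4}$. In each of them, assign $\lfloor\rho\nu_+(Q)\rfloor$ grid points to~$\cZ$ and $\lfloor\rho\nu_-(Q)\rfloor$ other grid points to~$\cP$. This is possible for small~$c$ because~$\nu$ is bounded. The rounding errors add up to $O(\rho^{1/2})$, which gives~(ii).

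The function $\Phi-u-\log|\cdot|*\nu$ is harmonic in~$\Lambda_1$, so it equals $\operatorname{Re}h$ with~$h$ holomorphic. Set
$$
 F(x):=e^{\rho h(x)}\prod_{z\in\cZ}(x-z)\prod_{p\in\cP}(x-p)^{-1}\,.
$$
For fixed $s>0$, write $\log|x|=\log\max\{|x|,s\}-\log^+(s/|x|)$. The first kernel is continuous, so the corresponding sums, divided by~$\rho$, converge uniformly to the integrals against~$\nu_\pm$. The integral of the second kernel against~$|\nu|$ is $O(s^2)$. Its sum over the grid points at distance at least~$d$ from~$x$ is at most $C\int_d^s(t/d)^2\dd t/t=O(\rho s^2)$. At most one grid point is closer to~$x$, and it accounts for the quotient in~\eqref{F}, up to a factor $e^{O(\log\rho)}$. As~$s$ is arbitrary, (iii)~follows.
\end{proof}

Let~$j_d$ be a smooth radial probability density supported in $|x|<d$, with $j_d\le Cd^{-2}$.

\begin{Lemma}\label{Lem.Carleman}
In the setting of Lemma~\ref{Lem.F}, let $\psi\in\dom T$ be supported in a fixed compact subset of~$\Lambda_1$. If $j_d*(e^\phi\psi)$ vanishes on~$\cZ$, then
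$$
 \|e^{\rho u}\psi\|\le e^{o(\rho)}\,\|e^{\rho u}\,T\psi\|\,.
$$
\end{Lemma}

\begin{proof}
Put $f:=e^\phi\psi$, $f_d:=j_d*f$ and $B:=\|e^{\rho u}T\psi\|$. By the Schwarz inequality, \eqref{coupling} and the uniform continuity of $\Phi-u$,
\begin{equation}\label{dbarfd}
 |\dbar f_d|\le e^{\rho(\Phi-u)+o(\rho)}B\,.
\end{equation}
The function $f_d/F$ is bounded, compactly supported and smooth outside the finite set~$\cZ$. It is therefore the convolution of $1/(\pi x)$ with $(\dbar f_d)/F$. By~\eqref{F} and~\eqref{dbarfd}, the latter function is bounded by $e^{o(\rho)}B/\min\{d,\dist(\cdot,\cZ)\}$. If $\dist(x,\cZ\cup\cP)\ge2d$, then
$$
 \int_{\Lambda_1}\frac{\mathrm{d}y}{|x-y|\min\{d,\dist(y,\cZ)\}}\le\frac Cd+2\pi\,\#\cZ=O(\rho)\,,
$$
and hence $|f_d(x)|\le e^{\rho(\Phi-u)(x)+o(\rho)}B$. The Cauchy--Pompeiu formula and~\eqref{dbarfd} extend this bound to the remaining disjoint discs of radius~$2d$. Thus $\|e^{\rho u-\phi}f_d\|\le e^{o(\rho)}B$.

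Finally, $f-f_d=k_d*\dbar f$ with $k_d:=1/(\pi x)-j_d*(1/(\pi x))$. Since~$j_d$ is radial, $k_d$ is supported in $|x|\le d$ and bounded by $1/(\pi|x|)$. Lemma~\ref{Lem.Cauchy} gives $\|e^{\rho u-\phi}(f-f_d)\|\le e^{o(\rho)}B$.
\end{proof}

\subsection{The spectral consequences}

Each statement below assumes an inequality for~$u$ near~$\partial\Lambda_1$. We fix $\theta\in C_0^\infty(\Lambda_1)$, with $0\le\theta\le1$, which equals one on~$\Lambda_0$ and differs from one only where that inequality holds. Given a set~$S$ of grid points, let~$\theta_S$ be the product of~$\theta$ with a smooth cut-off that vanishes within distance~$d$ of~$S$ and equals one beyond distance~$2d$. We may assume $|\nabla\theta_S|\le C/d$.

\begin{Proposition}\label{Prop.count}
Let $(u,\nu)$ be a splitting.
\begin{enumerate}
\item[(i)] If $u\ge1$ near~$\partial\Lambda_1$ and $\tau<1$, then
$$
 \liminf_{\rho\to\infty}\rho^{-1}N_{\Lambda_1}(e^{-2\rho\tau})\ge\nu_+(\{u\le0\})-\nu_-(\{u<1\})\,.
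$$
\item[(ii)] If $u\le-1$ near~$\partial\Lambda_1$, $u\ge0$ on~$\Lambda_0$ and $\tau>\max u$, then
$$
 \limsup_{\rho\to\infty}\rho^{-1}N^*(\tau)\le\nu_+(\Lambda_1)\,.
$$
\end{enumerate}
\end{Proposition}

\begin{proof}
\textbf{Ad (i).} Fix a small $\eta>0$ with $1-3\eta>\tau$. Let $\cZ':=\cZ\cap\{u<\eta\}$ and $\cP':=\cP\cap\{u\le1-\eta\}$. Consider the functions
$$
 f(x):=F(x)\sum_{z\in\cZ'}\frac{c_z}{x-z}
 \qquad\text{with}\qquad
 \sum_{z\in\cZ'}\frac{c_z}{p-z}=0\quad\text{for all }p\in\cP'\,.
$$
They have poles only in $S:=\cP\setminus\cP'$, so $\psi:=e^{-\phi}\theta_Sf$ belongs to $\dom T$. The coefficients range over a space of dimension at least $\#\cZ'-\#\cP'$. By weak convergence, applied to the open set $\{u<\eta\}$ and the closed set $\{u\le1-\eta\}$, this is at least~$\rho$ times the asserted bound, up to $o(\rho)$.

On the support of $\nabla\theta_S$, we have $u\ge1-2\eta$ and $\dist(\cdot,\cP)\ge d$ for large~$\rho$. Hence~\eqref{F} yields
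$$
 \|T\psi\|=2\,\|e^{-\phi}f\,\dbar\theta_S\|\le e^{-\rho(1-2\eta)+o(\rho)}\max_z|c_z|\,.
$$
For $z\in\cZ'$, the mean value property on the disc of radius~$d$ about~$z$ gives
$$
 |c_z|\,|F'(z)|=|f(z)|\le e^{\rho\Phi(z)+o(\rho)}\|\psi\|\,.
$$
Since $|F'(z)|=e^{\rho(\Phi-u)(z)+o(\rho)}$, we obtain $\max_z|c_z|\le e^{\rho\eta+o(\rho)}\|\psi\|$. So the map $(c_z)\mapsto\psi$ is injective, and $\|T\psi\|<e^{-\rho\tau}\|\psi\|$ for every non-zero~$\psi$ in its range.

\textbf{Ad (ii).} Impose on~$\psi$ the $\#\cZ$ linear conditions under which Lemma~\ref{Lem.Carleman} applies to~$\theta\psi$. Then
$$
 \|\psi\|_{\Lambda_0}\le\|e^{\rho u}\theta\psi\|
 \le e^{o(\rho)}\big(e^{\rho\max u}\|T\psi\|_{\Lambda_1}+e^{-\rho}\|\psi\|_{\Lambda_1}\big)\,,
$$
so~\eqref{form} is non-negative for large~$\rho$.
\end{proof}

The same construction controls binding. With~$v$ as in Theorem~\ref{Thm.weak}, put
\begin{equation}\label{xi}
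 \xi_\rho:=\frac1{2\rho}\log\sup_{0\ne\psi\in\dom T}
 \frac{\int|v(\rho x)|\,|\psi(x)|^2\dd x}{\|T\psi\|^2+e^{-2\rho}\|\psi\|^2}\,.
\end{equation}

\begin{Proposition}\label{Prop.bind}
Let $(u,\nu)$ be a splitting and $\eta>0$.
\begin{enumerate}
\item[(i)] Suppose that $u\ge-\eta$ everywhere, and $u\ge1-\eta$ near~$\partial\Lambda_1$ and on $\supp\nu_-$. Then $\liminf\xi_\rho\ge1-u(0)-\eta$.
\item[(ii)] Suppose that $u\le1+\eta$ everywhere, and $u\le\eta$ near~$\partial\Lambda_1$ and on $\supp\nu_+$. Then $\limsup\xi_\rho\le1-u(0)+\eta$.
\end{enumerate}
\end{Proposition}

\begin{proof}
For large~$\rho$, the support of $v(\rho\,\cdot)$ lies in the disc $|x|\le d$, which is at distance more than~$2d$ from the grid.

\textbf{Ad (i).} Take $\psi:=e^{-\phi}\theta_{\cP}F$. By~\eqref{F}, $\|\psi\|\le e^{\rho\eta+o(\rho)}$ and $\|T\psi\|\le e^{-\rho(1-\eta)+o(\rho)}$. The numerator in~\eqref{xi} equals
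$$
 e^{-2\rho u(0)+o(\rho)}\int|v(\rho x)|\,e^{-2w_\rho(x)}\dd x\,.
$$
By the Schwarz inequality, the last integral is at least $c\rho^{-4}V_\rho^{-2}=e^{o(\rho)}$.

\textbf{Ad (ii).} For every $\psi\in\dom T$, Lemma~\ref{Lem.Carleman} applies to $\theta_{\cZ}\psi$. On the support of $\nabla\theta_{\cZ}$ we have $u\le\eta+o(1)$. Consequently,
$$
 e^{\rho u(0)}\|\psi\|_{\{|x|\le d\}}\le e^{\rho(1+\eta)+o(\rho)}\big(\|T\psi\|+e^{-\rho}\|\psi\|\big)\,,
$$
which is the claim.
\end{proof}

\section{The dimensional reduction}\label{Sec.PS}

We now construct splittings that nearly solve~\eqref{obstacle} and whose statistics are known. The following is an instance of the Parisi--Sourlas formula~\cite{PS,KLP,ADG}.

\begin{Proposition}\label{Prop.PS}
Let $\lambda\in\Real\setminus\{0\}$, and let $f\in C^1(\Real)$ satisfy $0<m\le f'\le M$. The equation
\begin{equation}\label{SPDE}
 -\Delta u+f(u)=\lambda W\qquad\text{in}\qquad\Real^2
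\end{equation}
has a continuous stationary solution for which~$u(0)$ has a density proportional to $\exp\big(-\frac{4\pi}{\lambda^2}\int_0^sf\big)$.
\end{Proposition}

\begin{proof}
\emph{Construction.} Let $G_M>0$ be the convolution kernel of $(-\Delta+M)^{-1}$; it is square integrable and has integral~$1/M$. With $k(s):=Ms-f(s)$, the equation reads
$$
 u=G_M*(\lambda W+k(u))\,.
$$
Since $0\le k'\le M-m$, the right-hand side is a contraction on the fields of the form $u(x)=u_0(W(\cdot+x))$, normed by $\|u_0\|_{L^2(\Prob)}$. Its fixed point has a continuous version. Indeed, $G_M*W$ has one, and almost surely $k(u)$ is square integrable against every weight $e^{-c|x|}$, $c>0$.

Let~$\cD$ denote the Malliavin derivative; we use its standard properties from \cite[Sec.~1.2]{Nualart}. The same contraction estimate bounds the derivatives of the Picard iterates in $L^2(\Prob;L^2(\Real^2))$. So~$u(x)$ is Malliavin differentiable, and $\cD u$ solves the linearised fixed point equation. Summing the Neumann series, we find $\cD u(x)=\lambda G(x,\cdot)$, where~$G$ is the symmetric Green function of $L:=-\Delta+f'(u)$. It satisfies
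\begin{equation}\label{Green}
 G_M(x-z)\le G(x,z)\le G_m(x-z)\,,\qquad
 G(x,\cdot)=G_M(x-\cdot)+G_M*\big(k'(u)\,G(x,\cdot)\big)\,.
\end{equation}
In particular, $G(x,\cdot)$ is bounded in $H^{1/2}$ and in $W^{1,3/2}$ by a deterministic constant.

\emph{Two identities.} Fix a real $\vartheta\in C_0^\infty(\Real)$ and put $Y:=\vartheta(u(0))$. Define
$$
 \Gamma(y):=\Ex[Yu(y)]\,,\qquad
 B(y):=\Ex[Yf(u(y))]\,,\qquad
 S(y):=\lambda^2\,\Ex[\vartheta'(u(0))\,G(0,y)]\,.
$$
Multiplying~\eqref{SPDE} by~$Y$ and using Gaussian integration by parts, we get
\begin{equation}\label{first}
 -\Delta\Gamma+B=S
\end{equation}
in the sense of distributions.

Next, let~$Y_j$ and~$u_j$ be the symmetric kernels in the Wiener chaos expansions of~$Y$ and~$u(0)$. The kernels of~$u(y)$ are $u_j^y:=u_j(z_1-y,\dots,z_j-y)$, so $\Gamma(y)=\sum_jj!\,\langle Y_j,u_j^y\rangle$. Differentiating and using the symmetry, we obtain
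$$
 \nabla\Gamma(y)=-\sum_jj\cdot j!\,\langle Y_j,\nabla_{z_1}u_j^y\rangle
 =-\Ex\,\langle\cD Y,\nabla\cD u(y)\rangle
 =-\lambda^2\,\Ex\big[\vartheta'(u(0))\,\langle G(0,\cdot),\nabla G(y,\cdot)\rangle\big]\,.
$$
Termwise differentiation is justified in Fourier variables. There the differentiated series converges absolutely by the Schwarz inequality, because $\cD Y$ and $\cD u(0)$ belong to $L^2(\Prob;H^{1/2})$.

The last scalar product can be computed. As distributions in $z=(z^1,z^2)$,
$$
 L\big(z^lG(y,z)\big)=y^l\delta_y-2\,\partial_lG(y,\cdot)\,,\qquad l=1,2\,.
$$
For $y\ne0$, apply~$L^{-1}$ and evaluate at $z=0$. This gives $2\langle G(0,\cdot),\nabla G(y,\cdot)\rangle=y\,G(0,y)$. Therefore
\begin{equation}\label{second}
 \nabla\Gamma(y)=-\tfrac12\,y\,S(y)\,.
\end{equation}

\emph{Conclusion.} In two dimensions, \eqref{first} and~\eqref{second} combine to $y\cdot\nabla S=-2B$. The function~$B$ is continuous. Hence the average of~$S$ over the circle $|y|=t$ equals $(2B(0)+o(1))\log(1/t)$ as $t\to0$. On the other hand, \eqref{Green}~shows that $G(0,y)=\frac1{2\pi}\log(1/|y|)+O(1)$ with a deterministic error bound. Comparing the coefficients of the logarithm, we arrive at
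$$
 \Ex\big[\vartheta(u(0))\,f(u(0))\big]=\frac{\lambda^2}{4\pi}\,\Ex\,\vartheta'(u(0))\,.
$$
Thus the law~$\mu$ of~$u(0)$ solves $\mu'=-4\pi\lambda^{-2}f\mu$ in the sense of distributions, which determines it.
\end{proof}

To approximate~\eqref{obstacle}, fix a non-decreasing $q\in C^1(\Real)$ with bounded derivative. We require that~$q$ vanish exactly on $[0,1]$, that $q(1-s)=-q(s)$, and that $q(s)\ge s$ for large~$s$. For $\kappa\ge1$, put
$$
 f_\kappa(s):=\kappa\,q(s)+\kappa^{-1}(s-\tfrac12)\,.
$$
Let~$u_\kappa$ be given by Proposition~\ref{Prop.PS} with $f=2\pi(f_\kappa+a)$ and $\lambda=-2\pi\sqrt\chi$, and set $\nu_\kappa:=-f_\kappa(u_\kappa)$. By~\eqref{Phi}, the pair $(u_\kappa,\nu_\kappa)$ is a splitting, and its defining equation holds in all of~$\Lambda_3$. By construction,
\begin{equation}\label{small}
 \nu_\kappa\ge-\frac1{2\kappa}\quad\text{on}\quad\{u_\kappa\le1\}\,,\qquad
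 \nu_\kappa\le\frac1{2\kappa}\quad\text{on}\quad\{u_\kappa\ge0\}\,.
\end{equation}
We introduce the positive continuous function
$$
 J(a):=\frac{a}{1-e^{-2a/\chi}}\,,\qquad J(0):=\frac\chi2\,.
$$

\begin{Lemma}\label{Lem.kappa}
The following hold as $\kappa\to\infty$.
\begin{enumerate}
\item[(i)] The law of $u_\kappa(0)$ converges to the law on $[0,1]$ with density proportional to $e^{-2as/\chi}$.
\item[(ii)] Both $\Ex\,(\nu_\kappa(0))_+$ and $\Ex\big[\nu_\kappa(0)\,1_{\{u_\kappa(0)\le0\}}\big]$ converge to $J(a)$.
\item[(iii)] The variable $D_\kappa:=\sup_{\Lambda_1}\dist(u_\kappa,[0,1])$ satisfies $\Ex\,D_\kappa\to0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The density~$P_\kappa$ of $u_\kappa(0)$ is proportional to $\exp\big(-\frac2\chi\int_{1/2}^s(f_\kappa+a)\big)$. By dominated convergence, it converges pointwise and in $L^1((1+|s|)\dd s)$ to
$$
 P(s):=\tfrac2\chi\,J(a)\,e^{-2as/\chi}\,1_{[0,1]}(s)\,.
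$$
This proves~(i). Since $-f_\kappa P_\kappa=\frac\chi2P_\kappa'+aP_\kappa$, we have, for every $s\in[0,1]$,
$$
 \Ex\big[\nu_\kappa(0)\,1_{\{u_\kappa(0)\le s\}}\big]
 =\frac\chi2P_\kappa(s)+a\int_{-\infty}^sP_\kappa
 \longrightarrow\frac\chi2P(s)+a\int_0^sP=J(a)\,.
$$
The choices $s=\frac12$ and $s=0$ give~(ii).

For~(iii), let~$\tilde\Phi$ be a mollification of~$\Phi$, and put $\eta:=\sup_{\Lambda_2}|\Phi-\tilde\Phi|$. Let $s_\kappa\ge0$ be the least number with
$$
 2\pi\kappa\,q(1+s_\kappa)\ge\sup_{\Lambda_2}|\Delta\tilde\Phi|\,.
$$
Then $\Ex\,s_\kappa\to0$ by dominated convergence. The function $\tilde u:=u_\kappa-\Phi+\tilde\Phi$ satisfies $\Delta\tilde u=2\pi f_\kappa(u_\kappa)+\Delta\tilde\Phi$, which is non-negative on the open set $\{\tilde u>1+\eta+s_\kappa\}$. Hence $(\tilde u-1-\eta-s_\kappa)_+$ is subharmonic in~$\Lambda_2$. It is also bounded by $(u_\kappa-1)_+$, so the mean value inequality gives
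$$
 \sup_{\Lambda_1}\,(u_\kappa-1)_+\le2\eta+s_\kappa+\frac1\pi\int_{\Lambda_2}(u_\kappa-1)_+\,.
$$
The expectation of the integral tends to zero, by stationarity and the convergence of~$P_\kappa$. Moreover, $\Ex\,\eta$ can be made arbitrarily small. The negative part of~$u_\kappa$ is treated symmetrically.
\end{proof}

\section{The density of states}\label{Sec.IDS}

Theorem~\ref{Thm.IDS} is a consequence of the following statement.

\begin{Proposition}\label{Prop.IDS}
Suppose Assumption~\ref{Ass} and~\eqref{a}. Then
$$
 \liminf_{\rho\to\infty}\rho\,N^+(e^{-2\rho\tau})\ge J(a)\quad\text{if }\tau<1\,,\qquad
 \limsup_{\rho\to\infty}\rho\,N^+(e^{-2\rho\tau})\le J(a)\quad\text{if }\tau>1\,.
$$
\end{Proposition}

\begin{proof}
Choose a smooth~$\zeta$, with $0\le\zeta\le1$, which vanishes on~$\Lambda_0$, equals one near~$\partial\Lambda_1$, and satisfies $\int_{\Lambda_1}|\Delta\zeta|\le C_0R$. Here~$C_0$ is an absolute constant.

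\emph{Lower bound.} We apply Proposition~\ref{Prop.count}(i) to the splitting
$$
 u:=u_\kappa+(1+D_\kappa)\,\zeta\,,\qquad
 \nu:=\nu_\kappa-\tfrac1{2\pi}(1+D_\kappa)\,\Delta\zeta\,.
$$
Since $u\ge u_\kappa$, it follows from~\eqref{small} that, almost surely,
$$
 \liminf_{\rho\to\infty}\rho^{-1}N_{\Lambda_1}(e^{-2\rho\tau})
 \ge\int_{\Lambda_0}\nu_\kappa\,1_{\{u_\kappa\le0\}}-\frac{|\Lambda_1|}{2\kappa}-C_0R\,(1+D_\kappa)\,.
$$
In the original units, the square has area $\rho^2|\Lambda_1|$ and the energy is $\rho^{-2}e^{-2\rho\tau}\le e^{-2\rho\tau}$. We use~\eqref{IDS}, Fatou's lemma and stationarity, and then let $\kappa\to\infty$ by Lemma~\ref{Lem.kappa}. The result is
$$
 |\Lambda_1|\,\liminf_{\rho\to\infty}\rho\,N^+(e^{-2\rho\tau})\ge|\Lambda_0|\,J(a)-C_0R\,.
$$
It remains to divide by~$|\Lambda_1|$ and let $R\to\infty$.

\emph{Upper bound.} Choose $\eta\in(0,\frac12)$ and~$\tau'$ with $1+2\eta<\tau'<\tau$. Tile a large square~$Q$ by translates of~$\Lambda_0$. The corresponding translates of~$\Lambda_1$ overlap at most four times. If $\psi\in\dom T$ vanishes outside~$Q$, the sum of the translated forms~\eqref{form}, with~$\tau'$ in place of~$\tau$, is therefore at most
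$$
 4e^{2\rho\tau'}\|T\psi\|^2-\tfrac12\|\psi\|^2\,.
$$
The negative index of a sum of Hermitian forms does not exceed the sum of their negative indices. By gauge and translation invariance, each of the latter has the law of $N^*(\tau')$. For large~$\rho$ we have $\rho^2e^{-2\rho\tau}\le\frac18e^{-2\rho\tau'}$, so letting~$Q$ grow yields
\begin{equation}\label{tiles}
 \rho^2\,|\Lambda_0|\,N^+(e^{-2\rho\tau})\le\Ex\,N^*(\tau')\,.
\end{equation}

On the event $\{D_\kappa\le\eta\}$, Proposition~\ref{Prop.count}(ii) applies to the splitting
$$
 u:=u_\kappa+\eta-3\zeta\,,\qquad\nu:=\nu_\kappa+\tfrac3{2\pi}\Delta\zeta\,.
$$
By Lemma~\ref{Lem.rough}, the variables $N^*(\tau')/\rho$ are bounded in $L^2(\Prob)$ by a constant~$C_R$ independent of~$\kappa$. We use the reverse Fatou lemma on this event and the Schwarz inequality on its complement:
$$
 \limsup_{\rho\to\infty}\rho^{-1}\,\Ex\,N^*(\tau')
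 \le|\Lambda_1|\,\Ex\,(\nu_\kappa(0))_++C_0R+C_R\,\Prob(D_\kappa>\eta)^{1/2}\,.
$$
As $\kappa\to\infty$, the right-hand side tends to $|\Lambda_1|J(a)+C_0R$. We insert this into~\eqref{tiles}, divide by~$|\Lambda_0|$ and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.IDS}]
Put $t:=\frac12|\log E|$. The asserted expression for~$N^+$ equals $J(\beta t)/t$, also when $\beta=0$. By compactness, it suffices to prove $t\,N^+(E)\to J(a_0)$ along every sequence with $t\to\infty$ and $\beta t\to a_0$. We may pass to a subsequence along which the integers~$\rho$ chosen below increase strictly.

For $\tau>1$, take $\rho:=\lfloor t/\tau\rfloor$. Then $E\le e^{-2\rho\tau}$ and $\beta\rho\to a_0/\tau$, so Proposition~\ref{Prop.IDS} gives $\limsup t\,N^+(E)\le\tau J(a_0/\tau)$. For $0<\tau<1$, the choice $\rho:=\lceil t/\tau\rceil$ gives $\liminf t\,N^+(E)\ge\tau J(a_0/\tau)$. We let $\tau\to1$.

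The field~$-b$ satisfies the same hypotheses, with~$-\beta$ in place of~$\beta$. This gives the statement for~$N^-$.
\end{proof}

\section{The weak-coupling exponents}\label{Sec.weak}

From now on, $\beta=a=0$. In the previous section, the flux added near~$\partial\Lambda_1$ changed the number of eigenvalues by a negligible amount. For a quantity attached to one point, the added flux must instead be placed where Proposition~\ref{Prop.bind} permits it. The next lemma provides such places.

Fix $\eta\in(0,\frac1{10})$. Given $x_0\in3\Int^2$, let~$U$ be the unit disc about~$x_0$ and put
$$
 \Psi:=\log|\cdot|*\big(1_U(\sqrt\chi\,W+6/\pi)\big)\,,
 \qquad\text{so that}\qquad
 \Delta\Psi=2\pi\sqrt\chi\,W+12\quad\text{in }U\,.
$$
We call~$x_0$ a \emph{hill} if $|\Psi|\le\eta$ on~$U$, and a \emph{well} if it is a hill for~$-W$. A centred continuous Gaussian field is uniformly smaller than~$\eta$ on~$\overline U$ with positive probability. By the Cameron--Martin theorem, a given point is therefore a hill with positive probability. These events are independent for different~$x_0$, so hills and wells exist almost surely.

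\begin{Lemma}\label{Lem.hill}
Let $U\subset\Lambda_1$ and $D_\kappa\le1$. If~$x_0$ is a hill, then $u_\kappa\ge1-4\eta$ for $|x-x_0|\le\sqrt\eta$. If~$x_0$ is a well, then $u_\kappa\le4\eta$ there.
\end{Lemma}

\begin{proof}
For a hill, consider
$$
 \tilde u:=u_\kappa-\Psi-1+\eta+2|x-x_0|^2\,.
$$
This function is non-negative on~$\partial U$. Where it is negative, we have $u_\kappa<1$, and so by~\eqref{small}
$$
 \Delta\tilde u=-2\pi\nu_\kappa-12+8\le\pi/\kappa-4<0\,.
$$
The minimum principle gives $\tilde u\ge0$ in~$U$. Thus $u_\kappa\ge1-2\eta-2|x-x_0|^2$. For a well, replace $(W,u_\kappa)$ by $(-W,1-u_\kappa)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm.weak}]
Let $\xi_\rho^+:=\xi_\rho$, and let~$\xi_\rho^-$ be the same quantity for the field~$-b$. By the variational principle, in the original units,
$$
 \frac1{\eps^\pm(E)}=\sup_\psi\frac{\int|v|\,|\psi|^2}{\|T_\pm\psi\|^2+E\|\psi\|^2}\,.
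$$
Take $\rho:=\lfloor\frac12|\log E|\rfloor$. Rescaling introduces only powers of~$\rho$, so $\log\eps^\pm(E)=-2\rho\,\xi_\rho^\pm+O(\log\rho)$. To prove~\eqref{joint}, we must therefore show that $(\xi_\rho^+,\xi_\rho^-)$ converges in law to $(1-\alpha,\alpha)$.

Fix a smooth function $g\ge0$ which equals $1+\log(|x|/\sqrt\eta)$ for $|x|\ge\sqrt\eta$. We choose the parameters in the following order.
\begin{enumerate}
\item Take~$R_0$ so large that, with probability at least $1-\eta$, there are a hill~$x_0$ and a well~$x_1$ with $|x_0|,|x_1|\le R_0$.
\item Take $c>0$ so small that $cg(x)\le\eta$ for $|x|\le R_0$.
\item Take an integer $R>R_0$ so large that $cg(x)\ge1$ for $|x|\ge R-R_0$.
\item Take~$\kappa$ so large that $\Prob(D_\kappa>\eta)\le\eta$, that $\pi|x|^2/(4\kappa)\le\eta$ on~$\Lambda_1$, and that the law of $u_\kappa(0)$ is within Prokhorov distance~$\eta$ of the uniform law on $(0,1)$. This is possible by Lemma~\ref{Lem.kappa}.
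\end{enumerate}
With probability at least $1-2\eta$, the points $x_0,x_1$ exist and $D_\kappa\le\eta$. On this event, consider the splitting
$$
 u:=u_\kappa+cg(\cdot-x_0)-\frac{\pi|x|^2}{4\kappa}\,,\qquad
 \nu:=\nu_\kappa-\frac c{2\pi}\Delta g(\cdot-x_0)+\frac1{2\kappa}\,.
$$
It satisfies $u\ge-2\eta$ everywhere, $u\ge1-2\eta$ near~$\partial\Lambda_1$, and $u(0)\le u_\kappa(0)+\eta$. By~\eqref{small},
$$
 \supp\nu_-\subset\{u_\kappa\ge1\}\cup\{|x-x_0|\le\sqrt\eta\}\,,
$$
and Lemma~\ref{Lem.hill} shows that $u\ge1-5\eta$ on this set. Proposition~\ref{Prop.bind}(i) gives $\liminf\xi_\rho^+\ge1-u_\kappa(0)-6\eta$.

In the same way, Proposition~\ref{Prop.bind}(ii) applies to the splitting with
$$
 u:=u_\kappa-cg(\cdot-x_1)+\frac{\pi|x|^2}{4\kappa}
$$
and gives $\limsup\xi_\rho^+\le1-u_\kappa(0)+6\eta$. Passing from~$b$ to~$-b$ replaces $(\Phi,u_\kappa,\nu_\kappa)$ by $(-\Phi,1-u_\kappa,-\nu_\kappa)$ and exchanges hills with wells. Thus, with probability at least $1-2\eta$,
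$$
 \limsup_{\rho\to\infty}\,\max\big\{|\xi_\rho^+-1+u_\kappa(0)|,\ |\xi_\rho^--u_\kappa(0)|\big\}\le6\eta\,.
$$
The law of $(\xi_\rho^+,\xi_\rho^-)$ does not depend on $\eta$, $R$ or~$\kappa$. Since~$\eta$ is arbitrary, \eqref{joint}~follows.

As $0<\alpha<1$ almost surely, \eqref{joint}~implies that $\eps^\pm(E)\to0$ in probability. By monotonicity in~$E$, the convergence is almost sure. Hence, almost surely, every $\eps>0$ exceeds $\eps^\pm(E)$ for some $E>0$, and $H^\pm+\eps v$ has negative spectrum.

Finally, let $s\in(0,1)$ and $E:=\eps^{1/s}$ with $\eps<1$. The inequality $|\inf\sigma(H^\pm+\eps v)|\le\eps^{1/s}$ is equivalent to $\eps\le\eps^\pm(E)$, that is, to $\log\eps^\pm(E)/\log E\le s$. By~\eqref{joint}, its probability tends to~$s$ as $\eps\to0^+$. This is the last assertion.
\end{proof}

\end{document}
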